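\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}

\title{Soliton limits of the Ricci flow by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sesum proved that a solution of $\partial_t g=-2\ric+\frac{1}{\tau}g$ on a
closed manifold, defined for all $t\ge 0$ and with bounded curvature and
diameter, converges sequentially to Ricci solitons. We give a short proof. A
single application of the maximum principle replaces the noncollapsing
theorem, the logarithmic Sobolev inequality and the study of the minimizers
of Perelman's entropy.
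\end{abstract}

\section{Introduction}

A basic problem about Hamilton's Ricci flow \cite{hamilton1982} is to describe
the limits of a normalized solution that exists forever. Such a limit need not
be an Einstein metric, since a solution can keep moving by diffeomorphisms
without changing its shape. Solutions that do so are the Ricci solitons. For
the {\it $\tau$-flow}
\begin{equation}
\label{flow}
\partial_t g=-2\ric+\frac{1}{\tau}g,\qquad \tau>0 \text{ fixed},
\end{equation}
Sesum \cite{sesum2004} showed that they are the only possible limits when the
curvature and the diameter stay bounded. The purpose of this paper is to give
a simpler proof of her theorem.

\begin{theorem}[Main Theorem]
\label{main}
Let $g(t)$, $t\in[0,\infty)$, be a $\tau$-flow on a closed connected manifold
$M^n$, with $|\rem|\le C_0$ and $\diam(M,g(t))\le D$ for all $t$. Every
sequence $t_i\to\infty$ has a subsequence for which there are diffeomorphisms
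$\phi_i$ of $M$ with
$$\phi_i^*g(t_i+t)\to h(t)$$
smoothly on compact subsets of $M\times[0,\infty)$. The limit is a $\tau$-flow
that moves by a one-parameter group of diffeomorphisms, and there is a smooth
function $f_h$ on $M\times[0,\infty)$ such that
$$\ric(h(t))+\nabla^2f_h(t)-\frac{1}{2\tau}h(t)=0\qquad\text{for all }t\ge0.$$
\end{theorem}

The proof in \cite{sesum2004} is based on the infimum $\mu(g,\tau)$ of
Perelman's entropy \cite{perelman2002}. In the shortest form known to us, that
approach runs as follows: the flow does not collapse, $\mu$ is monotone and
hence constant on the limit, and a flow with constant $\mu$ is a soliton
(compare Z.~Zhang \cite{zhang2007} and \cite[Section 12]{kleinerlott}). These
steps rest on the logarithmic Sobolev inequality, on the continuity of $\mu$
in the metric, and on the existence, positivity and smoothness of a minimizer
\cite{rothaus1981}.

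One can instead evaluate the entropy on a solution of the conjugate heat
equation that is defined for all times. Feldman, Ilmanen and Ni \cite{fin2005}
did this for expanding limits, and Mantegazza and M\"uller \cite{mm2015} for
Type~I singularities. This takes Harnack or heat kernel bounds and interior
parabolic estimates, first to construct the solution and then to obtain a
smooth positive limit of it. The Type~I results of Naber \cite{naber2010} and
of Enders, M\"uller and Topping \cite{emt2011} use the theory of the reduced
volume. The last three papers also cover noncompact limits, which we do not
treat.

We need none of these tools. We solve the conjugate heat equation on a finite
interval $[0,T]$ with constant final data, and show that the logarithm of the
solution has a gradient bound independent of $T$. The entropy then differs
from $\ln\vol(M)$ by a bounded amount. Its monotonicity therefore gives both
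a lower volume bound and an $L^2$ bound for the error in the soliton equation.
The pigeonhole principle produces one time at which the limit is a soliton,
and one time is enough. We never take a limit of the conjugate heat equation,
and the only compactness theorem we need for the potentials is that of
Arzel\`a and Ascoli.

The entropy formula is Perelman's, and constant final data appear in
\cite{fin2005}. The quantity $|\nabla f|^2-Af$ in our gradient estimate is of
the kind used by Hamilton \cite{hamilton1993} for the heat equation and by Ni
\cite{ni2006} for the conjugate heat equation. The idea of obtaining a
time-independent bound by playing the gradient against the oscillation comes
from periodic viscous Hamilton--Jacobi equations; see Barles and Souganidis
\cite{bs2001}. Our contribution is the observation that such a bound, combined
with the pigeonhole principle, suffices for Theorem \ref{main}.

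Section 2 lists the standard facts that we quote and derives the entropy
formula. Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

Apart from Bishop's volume comparison and the solvability of linear heat
equations, we quote only the following classical results. They concern the
unnormalized Ricci flow $\partial_s\bar g=-2\ric$ on a closed connected
manifold $M^n$.

\begin{theorem}
\label{classical}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm (Hamilton \cite{hamilton1982})} A solution is determined by
its initial metric.
\item[(b)] {\rm (Shi \cite{shi1989})} If $|\rem|\le C_1$ on
$M\times[-\ell,0]$, where $\ell>0$, then $|\nabla\rem|\le C(n,C_1,\ell)$ at
time $0$.
\item[(c)] {\rm (Hamilton \cite{hamilton1995}, with Cheeger's injectivity
radius estimate \cite{cheeger1970})} Let $\bar g_i(s)$ be solutions on an open
interval $I\ni0$. Suppose that $|\rem|$ is bounded on each compact subinterval
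and that, at $s=0$, the diameter is bounded and the volume is bounded away
from zero, all uniformly in $i$. Then, along a subsequence, there are
diffeomorphisms $\phi_i$ of $M$ such that $\phi_i^*\bar g_i(s)$ converges to a
solution, smoothly on compact subsets of $M\times I$.
\end{enumerate}
\end{theorem}

For any $t_0$, the formula
$\bar g(s)=(1-\frac{s}{\tau})\,g\big(t_0-\tau\ln(1-\frac{s}{\tau})\big)$
converts a $\tau$-flow into an unnormalized flow with $\bar g(0)=g(t_0)$, and
conversely. So Theorem \ref{classical} also holds for $\tau$-flows, with the
constant in (b) depending on $\tau$ as well.

Let $g(t)$ be a $\tau$-flow and put $V(t)=\vol_{g(t)}(M)$. Its volume form and
scalar curvature satisfy
$$\partial_t\,dV=\Big(\frac{n}{2\tau}-R\Big)dV,\qquad
(\partial_t-\Delta)R=2|\ric|^2-\frac{R}{\tau}.$$
Given $T>0$, let $u$ be the solution on $M\times[0,T]$ of the linear backward
problem
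\begin{equation}
\label{conjugate}
\partial_tu=-\Delta u+\Big(R-\frac{n}{2\tau}\Big)u,\qquad
u(\cdot,T)=\frac{1}{V(T)}.
\end{equation}
It is smooth and positive. Since $\partial_t(u\,dV)=-\Delta u\,dV$, the
measure $dm=u\,dV$ has mass one at every time. We write
$$f=-\ln u,\qquad w=|\nabla f|^2,\qquad
L=-\partial_t-\Delta+2\langle\nabla f,\nabla\,\cdot\,\rangle .$$
Equation (\ref{conjugate}) says that
$\partial_tf=-\Delta f+w-R+\frac{n}{2\tau}$, that is,
\begin{equation}
\label{Lf}
Lf=w+R-\frac{n}{2\tau}.
\end{equation}
From (\ref{flow}) and Bochner's formula we have
\begin{align*}
\partial_tw&=2\ric(\nabla f,\nabla f)-\frac{w}{\tau}
+2\langle\nabla f,\nabla(-\Delta f+w-R)\rangle,\\
\Delta w&=2|\nabla^2f|^2+2\ric(\nabla f,\nabla f)
+2\langle\nabla f,\nabla\Delta f\rangle,
\end{align*}
and adding these gives
\begin{equation}
\label{Lw}
Lw=-2|\nabla^2f|^2-4\ric(\nabla f,\nabla f)
+2\langle\nabla R,\nabla f\rangle+\frac{w}{\tau}.
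\end{equation}

Perelman's entropy, up to an additive constant, and the error in the soliton
equation are
$$\mathcal{W}(t)=\int_M\big(\tau(R+w)+f\big)\,dm,\qquad
S=S(g,f)=\ric+\nabla^2f-\frac{1}{2\tau}g.$$

\begin{theorem}[Perelman \cite{perelman2002}]
\label{entropy}
$\displaystyle\frac{d}{dt}\mathcal{W}=2\tau\int_M|S|^2\,dm$.
\end{theorem}

\begin{proof}
For a smooth function $v$ we have
$\int\Delta v\,dm=\int\langle\nabla f,\nabla v\rangle\,dm$, and therefore
$$\frac{d}{dt}\int_M v\,dm=\int_M(\partial_t-\Delta)v\,dm=-\int_M Lv\,dm.$$
Integrating the divergence of $e^{-f}\ric(\nabla f,\cdot)$ and using
$\mathrm{div}\,\ric=\frac12dR$ gives
$$\int_M\big(4\ric(\nabla f,\nabla f)-2\langle\nabla R,\nabla f\rangle\big)dm
=4\int_M\langle\ric,\nabla^2f\rangle\,dm.$$
Taking $v=R$, $w$ and $f$ in turn, and using (\ref{Lf}) and (\ref{Lw}), we
obtain
$$\frac{d}{dt}\mathcal{W}
=\int_M\Big(2\tau|\ric+\nabla^2f|^2-2(R+w)+\frac{n}{2\tau}\Big)dm.$$
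We may replace $w$ by $\Delta f$ in this integral, and the integrand then
equals $2\tau|S|^2$.
\end{proof}

\section{Sequential convergence to a soliton}

From now on $g(t)$ satisfies the hypotheses of Theorem \ref{main}. The
function $f$ depends on $T$. The constants below may depend on the flow, but
never on $T$.

\subsection{An estimate on the potential}

\begin{lemma}
\label{gradient}
There is a constant $\Lambda$ such that $|\nabla f|\le\Lambda$ on
$M\times[0,T]$ for every $T$.
\end{lemma}

\begin{proof}
The function $|\nabla R|$ is bounded on $M\times[1,\infty)$ by Theorem
\ref{classical}(b), and on $M\times[0,1]$ by compactness. So (\ref{Lf}) and
(\ref{Lw}) give a constant $K>0$ with
$$|Lf-w|\le K,\qquad Lw\le K(w+1).$$
Put $A=K+1$ and consider
$$Q(x,y,t)=w(x,t)+A\big(f(y,t)-f(x,t)\big)$$
on $M\times M\times[0,T]$. Let $(x,y,t)$ be a point where $Q$ is largest. We
claim that $w(x,t)\le2A^2$.

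This is clear if $t=T$, because $f(\cdot,T)$ is constant. If $t<T$, then
$\partial_tQ\le0$ at this point. At time $t$, the point $x$ maximizes $w-Af$
and the point $y$ maximizes $f$; in particular $w(y,t)=0$. Any function $v$
satisfies $-\partial_tv\le Lv$ at a spatial maximum, so
$$0\le-\partial_tQ\le L(w-Af)(x,t)+A\,Lf(y,t)\le-w(x,t)+K+2AK.$$
Since $K+2AK\le2A^2$, the claim follows.

Now let $G$ be the maximum of $|\nabla f|$ over $M\times[0,T]$. We have $Q=w$
on the diagonal of $M\times M$, and the oscillation of $f$ at any time is at
most $DG$. Hence
$$G^2\le\max Q\le2A^2+ADG,$$
which implies $G\le\Lambda:=A(D+2)$.
\end{proof}

\subsection{The volume and the error in the soliton equation}

\begin{lemma}
\label{integral}
There is a constant $C$ such that, for every $T>0$,
$$V(T)\ge\frac1C,\qquad \max_{M\times[0,T]}|f|\le C,\qquad
\int_0^T\!\!\int_M|S|^2\,dV\,dt\le C.$$
\end{lemma}

\begin{proof}
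Since $\int_Me^{-f}dV=1$, the function $f(\cdot,t)$ takes the value
$\ln V(t)$ somewhere. By Lemma \ref{gradient},
\begin{equation}
\label{osc}
|f-\ln V(t)|\le\Lambda D.
\end{equation}
Consequently $|\mathcal{W}(t)-\ln V(t)|\le B$, where
$B=\tau(\sup|R|+\Lambda^2)+\Lambda D$. Theorem \ref{entropy} now gives
\begin{equation}
\label{key}
0\le2\tau\int_0^T\!\!\int_M|S|^2e^{-f}\,dV\,dt
=\mathcal{W}(T)-\mathcal{W}(0)\le\ln\frac{V(T)}{V(0)}+2B.
\end{equation}
Thus $V(T)\ge e^{-2B}V(0)$ for every $T$. By Bishop's comparison theorem, the
curvature and diameter bounds also bound $V$ from above. So $\ln V$ is bounded
on $[0,\infty)$. The bound on $|f|$ follows from (\ref{osc}), and the integral
bound then follows from (\ref{key}).
\end{proof}

\subsection{The limit is a soliton}

We now prove Theorem \ref{main}. Let $t_i\to\infty$. After passing to a
subsequence we may assume that $t_1\ge2$ and $t_{i+1}\ge t_i+1$. The volume
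bound of Lemma \ref{integral} allows us to apply Theorem \ref{classical}(c).
Along a further subsequence, $\phi_i^*g(t_i+t)$ converges to a $\tau$-flow
$h(t)$, smoothly on compact subsets of $M\times(-2,\infty)$. We identify this
limit in two steps.

\begin{step}
There are $a\in[-1,0]$ and $F\in C^\infty(M)$ such that $S(h(a),F)=0$.
\end{step}

\begin{proof}
For each $k\ge1$ apply Lemma \ref{integral} with $T=t_{2k}$. The $k$ unit
intervals $[t_i-1,t_i]$, $k<i\le2k$, lie in $[0,T]$ and do not overlap. So
there is a time $t_{i_k}+a_k$, with $i_k>k$ and $a_k\in[-1,0]$, at which
$\int_M|S|^2dV\le C/k$. Let $g_k$ and $F_k$ be the pullbacks by $\phi_{i_k}$
of $g$ and $f$ at that time. Then
$$|F_k|\le C,\qquad|\nabla F_k|_{g_k}\le\Lambda,\qquad
\int_M|S(g_k,F_k)|_{g_k}^2\,dV_{g_k}\le\frac Ck.$$
Along a subsequence $a_k\to a$, so that $g_k\to h(a)$ smoothly. By the
Arzel\`a--Ascoli theorem we may also assume that $F_k$ converges uniformly to
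a Lipschitz function $F$.

In local coordinates,
$$\partial_p\partial_qF_k=\Gamma^r_{pq}(g_k)\,\partial_rF_k-R_{pq}(g_k)
+\frac{1}{2\tau}(g_k)_{pq}+S(g_k,F_k)_{pq}.$$
On a relatively compact part of the chart, the functions $\partial_rF_k$ are
uniformly bounded and hence converge weakly in $L^2$ to $\partial_rF$. The
coefficients converge uniformly, and the last term tends to zero in $L^2$.
Therefore, in the sense of distributions,
$$\partial_p\partial_qF=\Gamma^r_{pq}(h(a))\,\partial_rF-R_{pq}(h(a))
+\frac{1}{2\tau}h(a)_{pq}.$$
This expresses all the second derivatives of $F$ through its first
derivatives, with smooth coefficients. So $F\in W^{j,\infty}_{\rm loc}$
implies $F\in W^{j+1,\infty}_{\rm loc}$ for every $j\ge1$. As $F$ is
Lipschitz, it is smooth, and $S(h(a),F)=0$.
\end{proof}

\begin{step}
The flow $h(t)$ is a soliton for all $t\ge a$.
\end{step}

\begin{proof}
Let $\psi_t$ be the one-parameter group generated by the $h(a)$-gradient of
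$F$. By Step 1,
$$\mathcal{L}_{\nabla F}\,h(a)=2\nabla^2F=-2\ric(h(a))+\frac1\tau h(a).$$
Hence $\psi_{t-a}^*h(a)$ is a $\tau$-flow, and it agrees with $h$ at $t=a$.
By Theorem \ref{classical}(a), $h(t)=\psi_{t-a}^*h(a)$ for all $t\ge a$. The
function $f_h(t)=F\circ\psi_{t-a}$ is smooth in space and time, and
\[S(h(t),f_h(t))=\psi_{t-a}^*S(h(a),F)=0.\qedhere\]
\end{proof}

Since $a\le0$, this completes the proof of Theorem \ref{main}.

\end{document}
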